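\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype,enumitem,booktabs}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\crn}{\operatorname{cr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}\enspace\ignorespaces}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=2pt,topsep=4pt}
\begin{document}
\begin{center}
{\LARGE\bfseries A Bound of $\frac{20}{17}k+o(k)$ for $k$-Crossing-Critical Graphs\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the crossing number of a $k$-crossing-critical graph is at most $\frac{20}{17}k+o(k)$, and hence at most $1.18k+O(1)$. No assumption is made on the degrees, the connectivity or the size of the graph. This improves the recent bound $\frac32k+O(1)$ of Choi, Gauci, Hlin\v{e}n\'y, Masa\v{r}\'ik and Wesolek. Equivalently, every graph of large crossing number has an edge whose deletion preserves a $\frac{17}{20}-o(1)$ fraction of the crossing number.
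\end{abstract}

\section{Introduction}\label{sec:intro}

Write $\crn(G)$ for the crossing number of a graph $G$. We call $G$ \emph{$k$-crossing-critical} when $\crn(G)\ge k$ and the deletion of any edge brings the crossing number below $k$. One deletion can save many crossings, so $\crn(G)$ may well exceed $k$.

Richter and Thomassen~\cite{RT} proved that $\crn(G)\le\frac52k+16$ for all such graphs, and they conjectured a bound of the form $k+O(\sqrt k)$. Bar\'at and T\'oth~\cite{BT} reached $2k+O(\sqrt k)$. There are also results for restricted classes, by Fox and T\'oth~\cite{FT} for dense graphs, by Balogh, Lea\~nos and Salazar~\cite{BLS} for graphs that are large in terms of $k$, and by Ding, Ouyang, Huang and Dong~\cite{DOHD} for graphs of given minimum degree. Recently, Choi, Gauci, Hlin\v{e}n\'y, Masa\v{r}\'ik and Wesolek~\cite{CGHMW} proved the general bound $\frac32k+O(1)$. They suggested that their method might extend to $\frac43k+o(k)$.

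We lower the coefficient to $\frac{20}{17}\approx1.1765$.

\begin{theorem}\label{thm:main}
For every $\alpha>\frac{20}{17}$ there is a constant $c_\alpha$ such that $\crn(G)\le\alpha k+c_\alpha$ for every $k\ge1$ and every $k$-crossing-critical graph $G$.
\end{theorem}

Our graphs have no loops, but they may have parallel edges. A counterexample to the deletion statement in the abstract would be $k$-crossing-critical for $k=1+\max_e\crn(G-e)$, so that statement follows from Theorem~\ref{thm:main}.

\paragraph{Idea of the proof.}
We first reduce the problem to graphs made of boundedly many \emph{braids}. A braid of width $w$ is an acyclic union of $w$ edge-disjoint directed paths. Delete an edge from the middle of a long braid and take an optimal drawing of the rest. Up to a small error, the $w-1$ surviving paths follow one arc $\gamma$ there. If $\gamma$ is crossed $T$ times and there are $y$ other crossings, then this drawing has $y+(w-1)T$ crossings, and we can draw $G$ with $y+wT$. This gives the factor $w/(w-1)$, which is good enough for $w\ge7$.

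The main new ingredient treats $w\le6$. If a closed curve around a braid crosses only $w$ edges, then $\gamma$ cannot cross the same edge segments, since rerouting such a segment would be at least as cheap. Hence a braid cannot wind around a cylinder unless there are crossings nearby. We make this precise by sweeping the drawing, and we redraw every braid in its own strip with $\beta_wy+O(1)$ crossings in total. This second bound does not involve $T$. The worst case of the two bounds together is $w=5$, where $\beta_5=4$.

Several of our tools come from earlier work. Drawing an edge along existing paths is the embedding method of~\cite{RT,FT,BLS}. We use the separator lemma of~\cite{CGHMW}, and our Lemma~\ref{lem:reinsert} extends the redrawing of small connected sets in~\cite[Lemma~7]{CGHMW}. Long bands in crossing-critical graphs were found, for fixed $k$, by Dvo\v{r}\'ak, Hlin\v{e}n\'y and Mohar~\cite{DHM}. Our strips are drawings of tiles in the sense of Pinontoan and Richter~\cite{PR}. Repeated splitting along small cuts, keeping the side with the smaller boundary, is a technique of Kawarabayashi and Thorup~\cite{KT}.

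\section{A sequence of counterexamples}\label{sec:seq}

We draw graphs on the sphere, in general position. Self-crossings of an edge can be cut out. A crossing of two edges with a common end can be removed by exchanging their initial pieces, which changes the drawn point set only near that crossing. For a vertex set $X$, let $\partial X$ be the set of edges leaving $X$, let $N(X)$ be the set of their outer ends, and let $G/X$ be obtained by identifying $X$ to one vertex and deleting loops. We call $X$ \emph{connected} if $G[X]$ is.

Suppose that Theorem~\ref{thm:main} fails for some $\alpha$, and put $\delta=1-1/\alpha>\frac3{20}$. Then there is a sequence of graphs $G$ with
\begin{equation}\label{eq:crit}
x:=\crn(G)\to\infty\qquad\text{and}\qquad\crn(G-e)\le(1-\delta)x\quad\text{for every edge }e.
\end{equation}
A component with an edge has crossing number at least $\delta x$, so such components satisfy~\eqref{eq:crit} too. No edge is pendant, and suppressing vertices of degree two preserves~\eqref{eq:crit}. We therefore assume that $G$ is connected and has minimum degree at least three.

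All asymptotic notation refers to this sequence. We omit its index and pass to subsequences freely. \emph{Unboundedly many} means that the number tends to infinity.

Fix an optimal drawing of $G$. Let $\nu(X)$ count its crossings that involve an edge with an end in $X$, and call $X$ \emph{cheap} if $\nu(X)=o(x)$. The sum of $\nu$ over disjoint sets is at most $4x$. Thus among unboundedly many disjoint sets we can always choose a cheap one.

\begin{lemma}\label{lem:contract}
Let $X_1,\dots,X_q$ be disjoint connected sets.
\begin{enumerate}
\item In any drawn graph with all $|\partial X_i|\le d$, the sets can be contracted by prolonging each edge of $\partial X_i$ along a path in $X_i$. Each crossing on an edge inside some $X_i$ is replaced by at most $d^2$ crossings, and no other crossing arises.
\item In $G$ we have $\crn(G)\le\crn(G/X_1/\cdots/X_q)+\sum_i(|\partial X_i|+1)^2(\nu(X_i)+1)$.
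\end{enumerate}
\end{lemma}
\begin{proof}
For (i), let the edges of $\partial X_i$ run side by side along a spanning tree of $X_i$ to its root.

For (ii), let $X=X_i$, $b=|\partial X|$ and $G'=G/X_1/\cdots/X_{i-1}$. Regard the fixed drawing of $G-X$ as a point set, and let $Z_1,\dots,Z_h$ be the vertex sets of its components. Each earlier $X_j$ lies in one of them. Contract each $Z_j$ along a spanning tree of the planarisation of its drawing. These trees are disjoint and do not cross themselves. We obtain a drawing of $G/Z_1/\cdots/Z_h$ with at most $(b+1)\nu(X)$ crossings.

An optimal drawing of $G'/X$ contains edge-disjoint subdrawings, one for each $Z_j$ together with the vertex $X$. Remove a small disc around $X$ from the $j$th subdrawing, and substitute the remaining disc for the vertex $Z_j$, as in a zip product~\cite{Bokal}. Matching the orders of the edges costs at most $b^2$ crossings in total. Hence $\crn(G')\le\crn(G'/X)+(b+1)\nu(X)+b^2$. Now sum over $i$.
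\end{proof}

A vertex set $M$ is a \emph{braid of width $w$} if the edges with an end in $M$ can be oriented so that $G[M]$ is acyclic, every vertex of $M$ has equal indegree and outdegree, and exactly $w$ edges enter $M$. These edges split into $w$ directed paths through $M$, whose outer ends may coincide. We fix a topological order of each braid. An \emph{interval} of this order is a braid of width at most $w$. The components of a braid are braids of positive width, and their widths add up to $w$.

Call a partition of the vertex set into singletons and braids \emph{bounded} if only $O(1)$ edges join different parts. Sections~\ref{sec:reinsert} to~\ref{sec:long} prove the following reduction.

\begin{lemma}\label{lem:structure}
The graph $G$ has a bounded partition in which all widths are at most seven.
\end{lemma}

\section{Reinserting a connected set}\label{sec:reinsert}

Partition $V(G)$ into singletons and connected braids of width at most seven, using as few parts as possible. Suppose, contrary to Lemma~\ref{lem:structure}, that unboundedly many edges join different parts. Until the end of Section~\ref{sec:long}, subdivide each of these edges once and make the new \emph{midpoint} a part of its own. This preserves~\eqref{eq:crit}.

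Let $Q$ be obtained by contracting all parts, and put $m=|E(Q)|\to\infty$. Lemma~\ref{lem:contract}(i) gives $\crn(Q)=O(x)$. We identify a set $A\subseteq V(Q)$ with the union of its parts. Its neighbourhood $N(A)$ is taken in $Q$, and its \emph{volume} $\vol(A)$ is the sum of its degrees in $Q$. A vertex of $Q$ is \emph{small} if its degree is at most $14$, and \emph{large} otherwise. Large vertices are singletons, and no two of them are adjacent.

Whenever an edge $e$ has been chosen, fix an optimal drawing $D_e$ of $G-e$. Let $\lambda(X)$ count the crossings of $D_e$ that involve an edge with an end in $X$. Give a small vertex $a$ of $Q$ the \emph{length} $\ell(a)=\lambda(a)+\nu(a)$, and give large vertices length zero. The length of a set or a path is the sum over its vertices. Thus $\ell(V(Q))\le8x$.

\begin{lemma}\label{lem:reinsert}
There is an absolute constant $C$ with the following property. Let $X\subseteq V(G)$ be a cheap connected set with $|\partial X|=O(1)$, and let $e$ have an end in $X$. Let $R\subseteq V(Q)$ be disjoint from $X$, with $\vol(R)=o(x)$, and let $z\in R$. Suppose that every $f\in\partial X$ is given two paths.
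\begin{enumerate}
\item A path $W_f$ in $G-e$ starts at the outer end of $f$, ends outside $X$, and uses only edges with an end in $X$. It may be trivial. No edge lies on more than two of these paths.
\item A path $P_f$ in $Q$ leads from the part containing the last vertex of $W_f$ to $z$. It lies in $R$, except that it may start at a large vertex outside $R$ if $W_f$ is trivial.
\end{enumerate}
In $D_e$, let $y_0$ count the crossings within $G-X$, and $y_f$ those between $W_f$ and $G-X$. Then
\begin{equation}\label{eq:reinsert}
x\le y_0+\sum_fy_f+C\sum_f\ell(P_f)+o(x).
\end{equation}
In particular, if the paths $W_f$ are edge-disjoint, then
\begin{equation}\label{eq:far}
C\sum_f\ell(P_f)\ge\delta x-o(x).
\end{equation}
\end{lemma}
\begin{proof}
Put $L=\sum_f\ell(P_f)$. In $D_e$, contract every small part that lies on some $P_f$, using Lemma~\ref{lem:contract}(i) with $d=14$. This increases $y_0+\sum_fy_f$ by at most an absolute multiple of $L$. Every edge of $P_f$ has a small end, so the edges of $P_f$ now carry at most an absolute multiple of $\ell(P_f)$ crossings.

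Erase $X$ and its edges, and place a new vertex next to $z$. Draw each $f\in\partial X$ from its outer end along the trace of $W_f$, and then alongside $P_f$ to the new vertex. Going around the vertices of $P_f$ costs at most $\vol(R)$ crossings. A first vertex outside $R$ costs nothing, since the edge starts there. The new edges have a common end, so we can remove the crossings among them.

We have drawn the graph in which $X$ and the chosen parts are contracted. By Lemma~\ref{lem:contract}(ii), restoring $X$ costs $o(x)$, and restoring the parts costs at most $15^2(L+\vol(R))$. This proves~\eqref{eq:reinsert}. If the $W_f$ are edge-disjoint, then $y_0+\sum_fy_f\le\crn(G-e)$, and~\eqref{eq:crit} gives~\eqref{eq:far}.
\end{proof}

\section{Large sets with few neighbours}\label{sec:few}

We need the following separator lemma of Choi, Gauci, Hlin\v{e}n\'y, Masa\v{r}\'ik and Wesolek.

\begin{lemma}[{\cite[Lemma~4]{CGHMW}}]\label{lem:separator}
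Given $c_1,c_2>1$ and $0<\varepsilon\le1$, there is an integer $r_\varepsilon$ such that every multigraph $H$ with $n$ vertices, at most $c_1n$ edges and $\crn(H)\le c_2n$ has a set $B$ of at most $\varepsilon n$ vertices for which the following hold.
\begin{enumerate}
\item The components of $H-B$ have at most $r_\varepsilon$ vertices, all of degree at most $r_\varepsilon$ in $H$.
\item If $X_1,\dots,X_q$ are disjoint nonempty connected sets in $H-B$, then $\sum_i|N(X_i)\cap B|\le2q+\varepsilon n$.
\end{enumerate}
\end{lemma}

The next lemma will supply many sets with the same neighbours.

\begin{lemma}\label{lem:twins}
In a drawn graph, let $Y_1,\dots,Y_q$ be disjoint connected sets avoiding a vertex set $Z$, such that the sets $N(Y_i)\cap Z$ are distinct. If at most $y$ crossings involve edges with an end in $\bigcup_iY_i$, then $q^2\le(6|Z|+1)(q+2y)$.
\end{lemma}
\begin{proof}
Assign to $Y_i$ its inner edges and its edges to $Z$. By Tur\'an's theorem, we can select at least $q^2/(q+2y)$ sets so that edges of different selected sets do not cross. Planarise each selected set and contract it to a vertex. This gives a planar bipartite graph with one side $Z$. By Euler's formula, at most $2|Z|$ vertices on the other side have three or more neighbours, and at most $3|Z|$ distinct pairs occur as neighbourhoods. There are at most $|Z|+1$ smaller neighbourhoods.
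\end{proof}

\subsection{Splitting a large set}

A \emph{$p$-split} of a connected set $A\subseteq V(Q)$ is a partition into two connected sets of volume at least $p$ that are joined by at most $c$ edges. Here $c$ is the absolute constant given by
\[
\theta=\frac1{40C},\qquad\theta'=\theta\exp(-113/\theta),\qquad c=\lceil\theta/\theta'\rceil+2.
\]

\begin{lemma}\label{lem:split}
Fix $p$. Let $A\subseteq V(Q)$ be connected, with $\vol(A)\to\infty$ and $\vol(A)=o(x)$. Suppose that either
\begin{enumerate}
\item $|N(A)|=O(1)$, or
\item $|N(A)|=o(\vol(A))$, and in some drawing of $Q$ only $O(\vol(A))$ crossings involve edges with an end in $A$.
\end{enumerate}
Then $A$ has a $p$-split in all sufficiently late members of the sequence.
\end{lemma}
\begin{proof}
We may assume that $p>14$. Suppose that there is no $p$-split.

\step{Choosing the edge.}
Every edge of $Q$ contains a midpoint, so $A$ contains at least $\vol(A)/4-|N(A)|$ midpoints. For a midpoint $v\in A$, let $Y(v)$ be the set reached from $v$ by paths in $Q[A]$ with at most $p$ vertices, all of degree less than $p$ in $Q$. Each such set meets $O(1)$ others. Hence $\Omega(\vol(A))$ of them are pairwise disjoint. By (i), or by (ii) and Lemma~\ref{lem:twins}, these have only $o(\vol(A))$ distinct neighbourhoods in $N(A)$.

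Thus unboundedly many disjoint sets $Y(v)$ have the same neighbours in $N(A)$, and these neighbours must be large. Choose a cheap set $Y(v)$ among them and an edge $e$ at $v$. Then choose another one, $Y(z)$, of length $o(x)$.

\step{Choosing the cut.}
Let $\phi(a)$ be the least length of a $z$--$a$ path in $Q[A]-v$, or $\infty$ if there is none. Put $R_\tau=\{a:\phi(a)\le\tau\}$, and let $b(\tau)$ count the edges of $Q[A]-v$ leaving $R_\tau$. Along an edge, $\phi$ changes by at most the length of one end. Only small vertices have positive length, so $\int_0^\infty b(\tau)\,d\tau\le14\cdot8x=112x$. By the choice of $\theta'$, some $\tau\in[\theta'x,\theta x]$ satisfies $\tau\,b(\tau)\le\theta x$. In particular, $b(\tau)+2\le c$.

The connected set $R=R_\tau$ contains $Y(z)$ and all its large neighbours in $A$. If $|Y(z)|<p$, then $Y(z)$ has a neighbour in $A$ of degree at least $p$. So $\vol(R)\ge p$ in either case. Let $X$ be the component of $Q[A]-R$ containing $v$. Then $A\setminus X$ is connected and is joined to $X$ by at most $b(\tau)+2$ edges. As this is not a $p$-split, $\vol(X)<p$ and hence $X\subseteq Y(v)$.

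\step{Reinserting $X$.}
Apply Lemma~\ref{lem:reinsert} with all $W_f$ trivial. An edge $f$ from $X$ to $R$ has a path $P_f$ of length at most $\tau$. Each of the fewer than $p$ edges from $X$ to $N(A)$ has a path $P_f$ through $Y(z)$ of length $o(x)$. Therefore $C\sum_f\ell(P_f)\le3C\theta x+o(x)=\frac3{40}x+o(x)$, contrary to~\eqref{eq:far}.
\end{proof}

\subsection{Counting the pieces}

\begin{lemma}\label{lem:few}
Along a subsequence, there is a cheap connected set $A\subseteq V(Q)$ with $\vol(A)\to\infty$, $\vol(A)=o(x)$ and $|N(A)|\le4c+5$.
\end{lemma}
\begin{proof}
We may assume that $m=o(x)$ or $x=O(m)$. It suffices to find such a set of volume at least $p$ for every fixed $p$, since we can then let $p$ grow slowly. In both cases we start with some disjoint connected sets and perform $p$-splits as long as possible. Let $q$ be the number of resulting \emph{pieces}. The splits cut at most $cq$ edges.

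\step{The case $m=o(x)$.}
Start with $V(Q)$. The pieces satisfy $\sum|N(A)|\le2cq$. If $q$ were bounded along a subsequence, the piece of largest volume would contradict Lemma~\ref{lem:split}(i). Hence $q\to\infty$.

\step{The case $x=O(m)$.}
The graph $Q$ has at least $m/2$ vertices and a drawing with $O(m)$ crossings. Apply Lemma~\ref{lem:separator}, letting $\varepsilon\to0$ so slowly that $r_\varepsilon^2=o(x)$. Then $|B|=o(m)$, and the components of $Q-B$ have volume $o(x)$.

Only $o(m)$ components have volume less than $p$. Otherwise, by Lemma~\ref{lem:twins}, unboundedly many of them have the same neighbourhood, which consists of large vertices. Take a cheap one as $X$, an edge $e$ at $X$, and another one of length $o(x)$ as $R$. With trivial paths $W_f$, this contradicts~\eqref{eq:far}.

Start with the other components. They contain all but $o(m)$ midpoints, so their total volume is at least $m-o(m)$. The pieces satisfy
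\[
\sum|N(A)|\le(2c+2)q+o(m).
\]
If $q=o(m)$ along a subsequence, then Markov's inequality gives a piece with $|N(A)|+1=o(\vol(A))$ whose edges are involved in $O(\vol(A))$ crossings. This contradicts Lemma~\ref{lem:split}(ii). Hence $q=\Omega(m)$.

\smallskip
In both cases at least $q/2\to\infty$ pieces have $|N(A)|\le4c+5$, and one of these is cheap.
\end{proof}

\section{Finding a long braid}\label{sec:long}

Fix $A$ as in Lemma~\ref{lem:few}. We arrange a part of $A$ in layers and show that many consecutive layers lie in one braid.

\subsection{The layers}

Call a connected set $S\subseteq A$ \emph{narrow} if at most $2c$ edges join it to $A\setminus S$. Narrow sets have $O(1)$ neighbours. For every $p$ there is a constant $g(p)\ge p$ such that, eventually, every narrow set of volume greater than $g(p)$ has a $p$-split. Otherwise the offending sets would form a sequence contradicting Lemma~\ref{lem:split}(i).

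One side of such a split inherits at most $c$ edges to $A\setminus S$ and is therefore narrow. Thus every narrow set of volume at least $p$ contains one with volume in $[p,g(p)]$. Put $p_1=1$ and $p_{j+1}=g(p_j)+1$. Working downwards from $A$, we obtain unboundedly long chains $S_1\subset S_2\subset\cdots$ of narrow sets with $p_j\le\vol(S_j)\le g(p_j)$.

Number the vertices of $N(A),S_1,S_2\setminus S_1,\dots$ in this order. For each $j$ there are finitely many possibilities for $Q[S_j]$, its degrees in $Q$ and its edges to $N(A)$. Pass to a subsequence in which these data are eventually constant for every $j$. The graphs $Q[S_j]$ then have a union $\Lambda$, which is infinite, connected and locally finite. Every finite subgraph of $\Lambda$ is present in all late members of the sequence. At most $2c$ edges at vertices of $\Lambda$ neither belong to $\Lambda$ nor end in $N(A)$.

The number of infinite components of $\Lambda-S_j$ is nondecreasing in $j$ and at most $2c$. So, for large $j$, we can choose nested infinite components $\Lambda_j\supseteq\Lambda_{j+1}\supseteq\cdots$ with finite differences. Let $Z$ consist of the vertices of $N(A)$ with infinitely many neighbours in them. These vertices are large. For large $j$, every edge leaving $\Lambda_j$ ends in $S_j\cup Z$.

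Given such a $j$, take a finite connected subset of $\Lambda_j$ with at least two vertices that contains all neighbours of $S_j$ in $\Lambda_j$ and a neighbour of each vertex of $Z$. Choose $j'$ so that $S_{j'}$ contains this subset. Since $\Lambda-\Lambda_{j'}$ is connected, so is $\Lambda_j-\Lambda_{j'}$. Repeating with $j'$ gives disjoint finite sets $L_1,L_2,\dots$, the \emph{layers}, with the following properties.
\begin{enumerate}
\item Every layer is connected, contains a part other than a midpoint, and has a neighbour of each vertex of $Z$.
\item For $i\ge2$, every edge leaving $L_i$ ends in $L_{i-1}\cup L_{i+1}\cup Z$.
\item Consecutive layers are joined by at least one and at most $2c$ edges.
\end{enumerate}

\subsection{Paths through the layers}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
For $i<j$, let $w(i,j)$ be the maximum number of edge-disjoint $L_i$--$L_j$ paths in $G[L_i\cup\dots\cup L_j]$. It lies between $1$ and $2c$, and we may assume that it is eventually constant along the sequence. It is nonincreasing in $j$ and nondecreasing in $i$. After discarding finitely many layers, there is thus a number $w$ with $\lim_jw(i,j)=w$ for all $i$.

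By Menger's theorem, the graph induced by the layers has cuts of $w$ edges, arbitrarily far out, that separate the earlier layers from the later ones. They are minimum cuts between connected sets, so their sides are connected.

Let $K$ be a large constant. Choose two such cuts $\Gamma,\Gamma'$ so that the connected set $M\subseteq V(G)$ between them contains at least $K$ whole layers. Beyond $\Gamma'$, choose $K$ successive \emph{blocks} of consecutive layers. Let the number of layers in each block be at least the total volume of all layers before it. Take $w$ edge-disjoint paths through the layers, from $L_1$ to the last layer of the last block, with as few edges as possible. Direct them forwards. By minimality their union is acyclic. Each path uses exactly one edge of $\Gamma$ and one of $\Gamma'$.

\step{The paths cover $M$.}
Let $e$ be any edge with an end in $M$. Choose a block $R$ with $\ell(R)\le8x/K$, and a vertex $z$ in its shortest layer. Let $X$ consist of all vertices of the layers between $\Gamma$ and $R$. This set is connected, and it is cheap because $X\subseteq A$.

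For $f\in\Gamma$, let $W_f$ follow the chosen path through $f$ until it first reaches $R$. For all other $f\in\partial X$, let $W_f$ be trivial. At most $w+2c\le4c$ of these paths end in $R$, and we continue them by paths $P_f$ in $R$. The remaining edges of $\partial X$ end in $Z$, and we give them paths $P_f$ through the shortest layer of $R$. Their number is at most the number of layers of $R$. Hence
\[
C\sum_f\ell(P_f)\le C(4c+1)\,\ell(R)\le\eta x,\qquad\text{where }\eta=8C(4c+1)/K.
\]
If $e$ lies on none of the $w$ paths, this contradicts~\eqref{eq:far} for large $K$. So the paths use every edge with an end in $M$, and $M$ is a braid of width $w$.

\step{The width is at most seven.}
Suppose that $w\ge8$, and repeat the construction with $e\in\Gamma'$. Exactly one path $W_f$ contains $e$. One of the others, say $W_{f'}$, has $y_{f'}\le x/7$. Some whole layer $L\subseteq M$ has $\lambda(L)\le4x/K$. Replace $W_f$ by a path that follows $W_f$ to $L$, moves within $L$ to $W_{f'}$, and continues along $W_{f'}$. Now~\eqref{eq:reinsert} gives
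\[
x\le\crn(G-e)+\left(\tfrac17+\tfrac4K+\eta\right)x+o(x).
\]
Since $\delta>\frac3{20}>\frac17$, this is impossible for large $K$.

\step{A partition with fewer parts.}
Suppress the midpoints again. Since the sides of both cuts are connected, no midpoint outside $M$ had both neighbours in $M$. So $M$ remains a connected braid of width at most seven, and it contains at least $K$ of the original parts.

At most $14$ parts meet both $M$ and its complement, as each of them contains an edge of $\partial M$. In such a part, turn the at most $28$ ends of edges of $\partial M$ into singletons. Split each of the at most $29$ remaining intervals into its at most seven components. Each new set lies inside or outside $M$. Keep those outside $M$, keep the old parts disjoint from $M$, and add $M$ itself. For large $K$ this partition has fewer parts than the original one, a contradiction.
\end{proof}

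\section{Cutting a braid open}\label{sec:open}

Let $w$ be the least integer such that, along some subsequence, $G$ has a bounded partition with all widths at most $w$. Fix that subsequence and partition. Since $x\to\infty$, some part is a braid. Every vertex of a braid has indegree at least two, so $2\le w\le7$.

For a graph $F$ with distinguished vertices $s,t$, let $F^\circ$ be obtained by identifying them.

\begin{lemma}\label{lem:open}
There is a connected graph $F$ with vertices $s,t$ of degree $w$ for which the following hold.
\begin{enumerate}
\item $F$ has a bounded partition with widths at most $w$, in which $s,t$ are singletons and all vertices of braids have indegree at least two.
\item $x\le\crn(F^\circ)+o(x)$.
\item There is a drawing $D$ of $F$ with $y$ crossings, and an arc $\gamma$ from $s$ to $t$ that crosses it $T$ times, such that $y+(w-1)T\le(1-\delta)x+o(x)$.
\end{enumerate}
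\end{lemma}
\begin{proof}
Call an interval of a braid \emph{full} if it is connected and has width $w$. The components of any other interval have width less than $w$. From each braid, repeatedly remove the shortest full initial interval. Without its last vertex, a removed interval is not full, and neither is the final remainder. If the process stopped after $O(1)$ rounds in every braid, we would get a bounded partition with smaller widths. So some braid has unboundedly many consecutive full intervals.

Group them into unboundedly many runs, each of unboundedly many intervals, and choose a cheap run. Let $e$ be an edge between its two middle intervals. In the run there are full intervals $I$ before $e$ and $I'$ after $e$ with $\lambda(I)+\lambda(I')=o(x)$. Contract $I$ to $s$ and $I'$ to $t$ in $D_e$. By Lemma~\ref{lem:contract}(i) this adds $o(x)$ crossings.

Let $F$ be obtained by deleting all vertices and edges of the braid between $s$ and $t$. The deleted part contains $w-1$ edge-disjoint $s$--$t$ paths. Take $\gamma$ in the trace of the one that crosses $F$ least. This proves (iii), and (i) is inherited from $G$. If $M$ is the interval from $I$ to $I'$ inclusive, then $F^\circ=G/M$. So (ii) follows from Lemma~\ref{lem:contract}(ii).

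Finally, a disconnected $F$ would have two components, one containing $s$ and one containing $t$. Then $\crn(F^\circ)\le y$, contrary to (ii) and (iii).
\end{proof}

From now on, choose $D$ and $\gamma$ to minimise $y+(w-1)T$ and, subject to this, to minimise $T$. Then no edge crosses itself or an adjacent edge. Sliding $s$ along $\gamma$ to $t$ gives our first bound,
\begin{equation}\label{eq:first}
\crn(F^\circ)\le y+wT.
\end{equation}
The crossings of $D$ divide the edges into \emph{segments}.

\begin{lemma}\label{lem:curve}
Let $\kappa$ be a simple closed curve that separates $s$ from $t$, avoids all vertices and crossings, and crosses $D$ at most $w$ times. Then no segment is crossed by both $\kappa$ and $\gamma$.
\end{lemma}
\begin{proof}
Suppose that both cross a segment of an edge $f$. We may move $\gamma$ along the segment so that they cross it at the same point $z$. In the universal cover of the sphere minus $\{s,t\}$, the curve $\kappa$ lifts to a curve between two copies $z_0,z_1$ of $z$. These lie on consecutive lifts $\gamma_0,\gamma_1$ of $\gamma$. The lifted curve has at most $w-1$ crossings in its interior.

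Let $b$ be its first point on $\gamma_1$, and let $a$ be its last point on $\gamma_0$ before $b$. Replace the piece from $z_0$ to $a$ by a piece of $\gamma_0$, and the piece from $b$ to $z_1$ by a piece of $\gamma_1$. This does not increase the number of crossings, since otherwise a piece of $\kappa$ would be a shortcut for $\gamma$. Push the result into the open strip between $\gamma_0$ and $\gamma_1$.

Now remove a tiny piece of $f$ around $z$, and join the two loose ends along the projection of this curve. Then $T$ falls by one and $y$ grows by at most $w-1$. This contradicts the choice of $D$ and $\gamma$.
\end{proof}

Our second bound, proved in the next two sections, is the following.

\begin{lemma}\label{lem:second}
Put $\beta_2=\beta_3=1$, $\beta_4=2$, $\beta_5=4$ and $\beta_6=8$. If $w\le6$, then $\crn(F^\circ)\le\beta_wy+O(1)$.
\end{lemma}

\section{Sweeping the drawing}\label{sec:sweep}

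Subdivide every edge of $F$ between different parts by a new singleton. Thus all edges entering or leaving a braid have their other end at a singleton.

\subsection{Fronts and moves}

We expose the drawing $D$ gradually. At the start we expose the singletons, each with short stubs of its edges. We then treat the braids one after another, taking the vertices of each in topological order.

While a braid is being treated, each of its directed paths has one current edge. This is the edge after the last treated vertex of the path, or its first edge if no vertex has been treated. We call these edges \emph{strands}. A strand is exposed from its tail up to a point called its \emph{tip}. There are three moves.
\begin{enumerate}
\item A \emph{pass} prolongs a strand through its next crossing, if that crossing is not yet exposed. It also exposes a short piece of the other edge there. The two ends of this piece are \emph{portals}.
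\item A \emph{jump} prolongs a strand to a portal at its next crossing, if that crossing is already exposed. The opposite portal becomes the tip.
\item A \emph{vertex move} prolongs all incoming edges of the next vertex $v$ to $v$, once they have no crossings left. It exposes $v$ with stubs of its outgoing edges.
\end{enumerate}
After the last braid, we finish each of the $O(1)$ remaining edges by passes, jumps and one joining move. Every crossing is used by exactly one pass and one jump.

A \emph{front} is a boundary circle of a thin neighbourhood of the exposed part. We let these neighbourhoods grow with time, so that no two fronts ever cross. The drawing meets the fronts exactly at the \emph{loose ends} of the exposed part. Loose ends other than tips of strands are \emph{obstacles}. A front is \emph{live} if it has a loose end, and a live front is \emph{clean} if it has no obstacle.

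On the sphere, different boundary circles of one complementary region belong to different components of the neighbourhood. So a move that connects different fronts reduces the number of components of the exposed part. This happens $O(1)$ times. Every other move acts on a single front, as follows.
\begin{enumerate}
\item A pass puts a portal on each side of the tip.
\item A jump splits the front into two, one for each arc between the tip and the portal. We call the jump \emph{idle} if neither arc contains a loose end.
\item A vertex move with $r$ incoming edges splits the front into $r$ fronts. Each consists of one arc between consecutive incoming tips and of the outgoing stubs in the corresponding angle.
\end{enumerate}
Let $\Psi$ be the number of crossings not yet used by a jump, minus the number of live fronts. A pass leaves $\Psi$ unchanged. A jump lowers $\Psi$ by the number of its two arcs that contain a loose end. A vertex move that produces $j$ live fronts lowers $\Psi$ by $j-1\ge0$.

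The \emph{step} at a vertex $v$ consists of the remaining passes and jumps of its incoming edges, then the vertex move, and then idle jumps of any strands for as long as one is available. We also make all available idle jumps before the first step of each braid. The \emph{drop} of a step is the amount by which it lowers $\Psi$.

\subsection{Exceptional steps}

Consider the clean fronts that occur before or after a step. A disc bounded by one of them is a \emph{pocket} if it contains neither $s$ nor $t$. Two pockets are nested or have disjoint interiors. A directed path of a braid meets a clean front of that braid at most once, and both its ends are singletons. So every pocket contains a singleton, and there are $O(1)$ maximal pockets.

We shall keep the drawing inside the maximal pockets. From now on we disregard all vertices, crossings and fronts inside them, and all strands that continue from their tips into them. Let $y'$ be the number of remaining crossings. Every remaining clean front either separates $s$ from $t$ or bounds a maximal pocket.

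Call a step \emph{exceptional} if
\begin{enumerate}[label=(\alph*)]
\item one of its moves connects different fronts, or
\item it produces the boundary of a maximal pocket, or
\item its vertex move leaves outgoing edges on different fronts, one of which is clean.
\end{enumerate}
There are $O(1)$ exceptional steps. We have seen this for (a) and (b). For (c), consider the unfinished part of the braid, that is, the union of its directed paths from their tips onwards, with their final ends kept apart. It has at most $w$ components, and their number never decreases. It increases in case (c), since the clean front separates the continuations of two outgoing edges.

Cut the sweep at the exceptional steps and at the ends of the braids. This leaves $O(1)$ \emph{stretches}, in each of which the number of strands is constant. Counted outside the maximal pockets, $\Psi$ starts at no more than $y'$ and ends at zero. Only $O(1)$ moves increase it, each by $O(1)$. These are the moves that connect fronts, create or destroy the boundary of a maximal pocket, or finish one of the last edges. Summing over the steps in all stretches, we obtain
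\begin{equation}\label{eq:drops}
\sum\operatorname{drop}\le y'+O(1).
\end{equation}

\subsection{Steps with drop zero}

At a time between steps, the tips on one front form a cyclically ordered \emph{group}. The arcs between consecutive tips are its \emph{gaps}. A gap is \emph{blocked} if it contains an obstacle. It is a \emph{corner} if it merely follows the angle between two consecutive stubs at a treated vertex.

\begin{lemma}\label{lem:zero}
Consider the step at a vertex $v$ of indegree $r$ in a stretch.
\begin{enumerate}
\item If there are jumps before the vertex move, then the first of them is not idle.
\item If the drop is zero, then the step consists of the vertex move alone. The incoming edges are consecutive in one group, with $r-1$ unblocked gaps between them. They are replaced by the outgoing edges, with $r-1$ corners between them.
\end{enumerate}
\end{lemma}
\begin{proof}
No idle jump is available at the start of a step, and a pass leaves at least three loose ends on its front. This proves (i).

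Suppose that the drop is zero. By (i), no jump precedes the vertex move. That move produces only one live front. A pass of an incoming edge would put portals on the two arcs beside its tip, and these arcs are distinct because $r\ge2$. So there is no pass, and the vertex move is as described. The new front has at least two tips and the others are unchanged, so no idle jump follows.
\end{proof}

In case (ii) we say that the $r-1$ gaps between the incoming edges are \emph{closed}, and that all other gaps persist. The steps of positive drop divide a stretch into \emph{periods}, possibly empty, in which all drops are zero. A gap at the start of a period is \emph{safe} if it is not a corner and persists throughout the period.

\begin{lemma}\label{lem:safe}
At the start of a period, every blocked gap is safe, and every group has a safe gap.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lem:zero}(ii). It remains to treat a clean front $\kappa_0$. Not all its gaps are corners, because every treated vertex has incoming edges. If $\kappa_0$ bounds a maximal pocket, then its strands lead out of that pocket. No step of the period uses them, since it would produce a larger pocket. So every gap that is not a corner is safe.

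Otherwise $\kappa_0$ separates $s$ from $t$. Let $\kappa_0,\dots,\kappa_h$ be the successive forms of the front during the period. We may assume that $h\ge1$ and perturb these curves to be disjoint. A closed gap becomes a front without loose ends. As $F$ is connected, it bounds a disc free of the drawing. Hence the annulus between $\kappa_0$ and $\kappa_h$ contains only newly treated vertices and pieces of segments crossed by some $\kappa_i$. In particular, every $\kappa_i$ separates $s$ from $t$.

By Lemma~\ref{lem:curve}, the arc $\gamma$ crosses none of these segments. They include the stubs at the corners of $\kappa_0$. Enlarge the annulus by pushing each corner onto its two stubs. Some subarc of $\gamma$ joins the two boundaries of the enlarged annulus without meeting the drawing. It starts in a gap of $\kappa_0$ that is not a corner. That gap is never closed, since the subarc reaches $\kappa_h$.
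\end{proof}

\section{Redrawing the braids in strips}\label{sec:strips}

We draw each stretch from left to right in a horizontal strip. Between steps its strands are ordered from top to bottom, and exchanging two neighbours costs one crossing.

Suppose that there are $n$ strands and that the next vertex $v$ has indegree $r$. Let $\pi$ be an order before $v$ and $\pi'$ an order after it. For each of the $n-r$ strands $f$ not incident with $v$, let $a_f$ count the incoming edges above $f$ in $\pi$, and let $a'_f$ count the outgoing edges above $f$ in $\pi'$. Put
\[
h_f=\min\{a_f,\,r-a_f,\,a'_f,\,r-a'_f\},\qquad h=\sum_fh_f.
\]
Thus $h_f>0$ only if $f$ lies between incoming edges in $\pi$ and between outgoing edges in $\pi'$.

\begin{lemma}\label{lem:reorder}
One can draw $v$ and change the order from $\pi$ to $\pi'$ or to its reverse with at most $\frac12\bigl(\binom n2-\binom r2\bigr)+h$ crossings.
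\end{lemma}
\begin{proof}
Let $f$ run above $v$ if $a_f+a'_f\le r$, and below $v$ otherwise. Keep the order $\pi$ within each of these two classes until $v$ is reached, and then sort into $\pi'$. The strand $f$ crosses $r-|a_f+a'_f-r|$ edges at $v$. If $f$ is above $f'$ in both orders, it is never sent below $v$ while $f'$ is sent above. So two such strands cross once if $\pi$ and $\pi'$ order them differently, and do not cross otherwise.

Do the same for the reverse of $\pi'$ and add the two costs. Each pair of these strands contributes one. Each strand $f$ also contributes $2r-|a_f+a'_f-r|-|a_f-a'_f|=r+2h_f$. The sum is $\binom{n-r}2+r(n-r)+2h=\binom n2-\binom r2+2h$. Take the cheaper drawing.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
In each period we shall select one safe gap in every group, always a blocked gap if the group has one. Call an order of the strands \emph{admissible} if every group is consecutive and appears in its cyclic order, opened at the selected gap and read in either direction. The groups may be arranged arbitrarily. The reverse of an admissible order is admissible. By Lemmas~\ref{lem:zero} and~\ref{lem:safe}, any admissible order at the start of a period lets us draw the whole period without crossings, ending in an admissible order.

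It remains to connect consecutive periods. We claim the following for a step of positive drop at a vertex $v$. \emph{Given the selected gaps of the following period, the gaps of the preceding period can be selected so that every admissible order before $v$ leads to some admissible order after $v$ at a cost of at most $\beta_w$ times the drop.}

Since $n\le w$ and $r\ge2$, Lemma~\ref{lem:reorder} bounds the cost by $\rho_w+h$. Here $\rho_w=\lfloor(\binom w2-1)/2\rfloor$ equals $0,1,2,4,7$ for $w=2,\dots,6$.

\step{Drop at least two.}
As $w\le6$, we always have $h\le\lfloor r/2\rfloor(n-r)\le w-2$. Since $\rho_w+w-2\le2\beta_w$, any selection works. For drop one it suffices to achieve $h=0$, or $h\le1$ if $w=6$.

\step{Drop one, with the outgoing edges on one front.}
The outgoing edges are then consecutive and separated by corners. None of them makes an idle jump, since their front has at least two tips. Corners are never selected, so these edges are consecutive in every admissible order. Hence $h=0$.

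\step{Drop one, with the outgoing edges on different fronts.}
The vertex move accounts for the whole drop. By Lemma~\ref{lem:zero}(i), no jump precedes it, so all incoming edges belong to one old group. The move produces exactly two live fronts $\kappa_1,\kappa_2$. The loose ends on $\kappa_i$ form a nonempty block $O_i$ of outgoing edges, followed by a sequence $\sigma_i$ of other loose ends. Just before the move, the cyclic order on the front was $E_1,\sigma_1,E_2,\sigma_2$, where $E_1,E_2$ are blocks of incoming edges. Both $\sigma_1$ and $\sigma_2$ contain an obstacle, as the step is not exceptional. Each pass in this step has put one portal into $\sigma_1$ and one into $\sigma_2$, in gaps next to an incoming edge.

Suppose first that an idle jump follows the vertex move. The first one takes place on a new front, say $\kappa_1$. Then $\sigma_1$ is a single portal, which lies on an outgoing edge. Adjacent edges do not cross, so this portal was not made by a pass of an incoming edge. Hence the step contains no pass, and $\sigma_2$ has an obstacle that was present before the step. Select its gap in the preceding period. Since $\sigma_1$ has no tip, the incoming edges are now consecutive, and $h=0$.

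Suppose now that no idle jump follows. Let $g_i$ be the selected gap of $\kappa_i$, which is blocked. Call $g_i$ \emph{inner} if neither of its tips belongs to $O_i$. If $g_i$ is not inner, then $O_i$ lies at one end of the opened group. So if neither gap is inner, we arrange the two groups with $O_1$ next to $O_2$, and $h=0$.

Otherwise we may assume that $g_2$ is inner. It was then already a blocked gap of the old group, and we select it in the preceding period. Only strands of $\sigma_1$ now lie between incoming edges. If $g_1$ is not inner, place the group of $\kappa_1$ beside that of $\kappa_2$, with $O_1$ facing it. No strand of $\sigma_1$ lies between outgoing edges, so $h=0$. If $g_1$ is inner too, then each $\sigma_i$ has at least two tips. This forces $n=w=6$ and $r=2$, and $O_1$ lies between the two strands of $\sigma_1$. Only one of them is between the outgoing edges, so $h\le1$. The claim is proved.

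\step{Assembling the drawing.}
In each stretch, select the gaps from the last period back to the first. Then choose the orders from the first period to the last. By the claim and~\eqref{eq:drops}, all strips together have at most $\beta_wy'+O(1)$ crossings.

Place the strips and copies of the maximal pockets in disjoint discs. The pockets contribute $y-y'$ crossings. Place the $O(1)$ remaining vertices outside the discs, with $s$ and $t$ at the same point. Only $O(1)$ pieces of edges are still missing, and we can draw them outside the discs with $O(1)$ crossings. Since $\beta_w\ge1$, the total is at most $\beta_wy+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $w\le6$. By Lemma~\ref{lem:open}(ii), inequality~\eqref{eq:first} and Lemma~\ref{lem:second}, both $y+wT$ and $\beta_wy$ are at least $x-o(x)$. Lemma~\ref{lem:open}(iii) now gives
\[
(1-\delta)x+o(x)\ge y+(w-1)T=\frac{w-1}{w}(y+wT)+\frac yw\ge\Bigl(1-\frac1w+\frac1{w\beta_w}\Bigr)x-o(x).
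\]
Hence $\delta\le(1-1/\beta_w)/w$. For $w=7$, the same calculation with $y\ge0$ gives $\delta\le\frac17$. The resulting bounds are as follows.
\begin{center}
\begin{tabular}{@{}lcccccc@{}}
\toprule
Width $w$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$\\
\midrule
Upper bound on $\delta$ & $0$ & $0$ & $1/8$ & $3/20$ & $7/48$ & $1/7$\\
\bottomrule
\end{tabular}
\end{center}
Every entry is at most $\frac3{20}$, whereas $\delta>\frac3{20}$. So the sequence in~\eqref{eq:crit} does not exist.
\end{proof}

\section{Conclusions}

Theorem~\ref{thm:main} lowers the general coefficient from $\frac32$ to $\frac{20}{17}+o(1)$. It does not determine the best coefficient, and we do not claim that $\frac{20}{17}$ is sharp. This value comes only from braids of width five, where we allow four crossings for each step of drop one. Any smaller $\beta_5$ in Lemma~\ref{lem:second} would improve the theorem. The reduction to braids uses compactness, so the proof gives no explicit value for $c_\alpha$.

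\end{document}
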